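\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\Con}{\operatorname{C}}
\newcommand{\UC}{\operatorname{UC}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of homogenization in one dimension]{A short proof of homogenization for nonconvex viscous Hamilton-Jacobi equations in one dimension}
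\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosygina and Yilmaz, and independently Davini, proved that nondegenerate viscous Hamilton-Jacobi equations with nonconvex Hamiltonians homogenize in one-dimensional stationary ergodic media. We give a short, self-contained proof under weaker hypotheses. Given a slope $\theta$ and a level $\lambda$, we single out the solution of an auxiliary ODE that separates the solutions with long-run average at least $\theta$ from the others. This separatrix is automatically stationary. A small perturbation turns it into an upper barrier if its mean is at most $\theta$, and into a lower barrier otherwise. The effective Hamiltonian at $\theta$ is the level at which upper barriers begin to exist. The only tools are the Picard-Lindel\"of theorem and Birkhoff's ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit as $\epsilon\to0$ of the viscous Hamilton-Jacobi (HJ) equation
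\begin{equation}\label{eq:eps}
\partial_t u^\epsilon=\epsilon a\Big(\frac x\epsilon,\omega\Big)\partial^2_{xx}u^\epsilon+H\Big(\partial_xu^\epsilon,\frac x\epsilon,\omega\Big),\quad (t,x)\in(0,\infty)\times\R,
\end{equation}
where $a(x,\omega)>0$ and $H(p,x,\omega)$ are stationary and ergodic in $x$. The Hamiltonian is coercive in $p$, and its shape is otherwise arbitrary. Kosygina and Yilmaz \cite{KY} and, for superlinear $H$, Davini \cite{Dav} showed that \eqref{eq:eps} homogenizes. That is, its solutions converge almost surely to those of
\begin{equation}\label{eq:eff}
\partial_t\ol u=\ol H(\partial_x\ol u),\quad (t,x)\in(0,\infty)\times\R,
\end{equation}
for a nonrandom function $\ol H$. We give a new proof of this result in the form stated in \cite[Theorem 2.1]{KY}. It differs from the earlier proofs in three respects:
\begin{itemize}
\item[(i)] it treats all slopes in the same way, whether or not they admit correctors;
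\item[(ii)] it quotes nothing beyond the Picard-Lindel\"of and Birkhoff theorems, and in particular no comparison theorem or gradient estimate for viscosity solutions;
\item[(iii)] it needs fewer hypotheses (see Remark \ref{rem:hyp}).
\end{itemize}

For convex Hamiltonians, stochastic homogenization holds in every dimension, both without viscosity \cite{Sou,RT} and with it \cite{LS,KRV}. Without convexity it can fail in two dimensions \cite{Zil,FFZ}. On the line, the inviscid problem was solved in \cite{ATY,Gao}. The viscous problem was first solved for special Hamiltonians \cite{DK17} or under hill and valley conditions on the medium \cite{KYZ,DK22,Y,DKY}, and then in general in \cite{Dav,KY}. Recently, Jin \cite{Jin} extended the result to degenerate diffusion and superlinear $H$ by a stability argument that takes the nondegenerate theorem as its input.

The proofs in \cite{Dav,KY} follow a common plan. They study all stationary solutions of the ODE $af'+H(f,x,\omega)=\lambda$, for all $\lambda$ at once. These solutions are shown to be totally ordered, and their means to form a closed set that is unbounded in both directions. The two ends of any gap in this set are shown to have the same level $\lambda$. Finally, the corresponding solutions are joined by bridges at the levels $\lambda\pm\delta$. Our argument needs none of these four steps. It uses one stationary solution at a time, given by the formula \eqref{eq:g}.

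Several ingredients come from earlier work. The ODE approach is due to Yilmaz \cite{Y}. Barriers with different slopes at $-\infty$ and $+\infty$ appear in \cite{DK22,Y}. The idea of leaving a stationary solution by shifting the level by $\pm\delta$ is taken from the bridging arguments of \cite{Dav} and \cite[Lemma 4.7]{KY}. Shooting for a separatrix is a classical ODE technique, and the monotone limit in Lemma \ref{lem:kick} is Loynes' construction \cite{Loy}. The use of a set of good points of positive density in Lemma \ref{lem:est} is standard; see \cite{KRV}. What is new, as far as we know, is the separatrix \eqref{eq:g} and the alternative that it yields (Proposition \ref{prop:alt}).

The longer proofs do give additional information: they show that $\ol H$ is locally constant wherever correctors with stationary derivatives fail to exist. This is not part of the homogenization theorem, and we do not recover it.

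\smallskip

{\bf Organization of the paper.} Section \ref{sec:main} contains the hypotheses, the theorem and a sketch of the argument. The separatrix and its perturbations are constructed in Section \ref{sec:ode}. Section \ref{sec:eff} turns them into barriers and defines $\ol H$. Convergence is proved in Section \ref{sec:hom}.

\section{Main result}\label{sec:main}

\subsection{Standing assumptions}

Let $(\tau_x)_{x\in\R}$ be an ergodic group of measure-preserving maps of a probability space $(\Omega,\mathcal F,\PP)$, with $(x,\omega)\mapsto\tau_x\omega$ measurable. We call a measurable $f:\R\times\Omega\to\R$ stationary if $f(x,\omega)=f(0,\tau_x\omega)$ for all $x$ and $\omega$. If $f$ is also bounded, Birkhoff's theorem states that
\begin{equation}\label{eq:birk}
\lim_{x\to\pm\infty}\frac1x\int_0^xf(y,\omega)\,dy=\EE[f(0,\cdot)]\quad\text{almost surely.}
\end{equation}

The coefficients $a:\R\times\Omega\to(0,1]$ and $H:\R\times\R\times\Omega\to\R$ are measurable, and we assume the following.
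\begin{itemize}
\item[(A)] $a$ is stationary and continuous in $x$.
\item[(H1)] For each $p$, $H(p,\cdot,\cdot)$ is stationary and continuous in $x$.
\item[(H2)] $G_L(p)\le H(p,x,\omega)\le G_U(p)$ for all $(p,x,\omega)$, where $G_L$ and $G_U$ are continuous, even, nondecreasing on $[0,\infty)$, and tend to $\infty$ as $|p|\to\infty$.
\item[(H3)] For each $R>0$, the functions $H(\cdot,x,\omega)$ have a common Lipschitz constant $K_R$ on $[-R,R]$.
\end{itemize}
We take $K_R$ to be nondecreasing in $R$. We write $\UC$ for the space of uniformly continuous functions on $[0,\infty)\times\R$.

\subsection{Statement of the main result}

For $\epsilon=1$, equation \eqref{eq:eps} reads
\begin{equation}\label{eq:one}
\partial_tu=a(x,\omega)\partial^2_{xx}u+H(\partial_xu,x,\omega),\quad(t,x)\in(0,\infty)\times\R.
\end{equation}
Our last hypothesis is that there are solutions to study.
\begin{itemize}
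\item[(E)] For all $\theta\in\R$ and $\omega\in\Omega$, \eqref{eq:one} has a viscosity solution $u_\theta(\cdot,\cdot,\omega)\in\UC$ with $u_\theta(0,x,\omega)=\theta x$.
\end{itemize}
Fix any such solutions. Then $u^\epsilon_\theta(t,x,\omega)=\epsilon u_\theta(t/\epsilon,x/\epsilon,\omega)$ solves \eqref{eq:eps} with the same initial datum.

\begin{theorem}\label{thm:main}
Assume {\rm(A)}, {\rm(H1)--(H3)} and {\rm(E)}. There exist a locally Lipschitz function $\ol H:\R\to\R$ with $G_L\le\ol H\le G_U$ (so $\ol H$ is coercive) and an event $\Omega_0$ of probability $1$ such that, for all $\omega\in\Omega_0$ and all $\theta\in\R$,
\[
\lim_{\epsilon\to0}u^\epsilon_\theta(t,x,\omega)=\ol u_\theta(t,x):=\theta x+t\ol H(\theta)\quad\text{locally uniformly on }[0,\infty)\times\R.
\]
The function $\ol u_\theta$ is the only viscosity solution of \eqref{eq:eff} in $\UC$ with initial datum $\theta x$.
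\end{theorem}

\begin{remark}\label{rem:hyp}
This contains \cite[Theorem 2.1]{KY}. That theorem assumes in addition that $\Omega$ is Polish, that $\sqrt a$ is Lipschitz in $x$, that $H$ is uniformly continuous in $x$ for bounded $p$, and that $u_\theta$ is unique and Lipschitz in $x$ uniformly in $t$.
\end{remark}

\begin{remark}
Suppose that these additional hypotheses hold and that the Cauchy problem for \eqref{eq:one} is well-posed. Then \cite[Theorem 3.1]{DK17} states, for fixed $\omega$, that locally uniform convergence for all linear data, with a continuous coercive $\ol H$, implies locally uniform convergence to the solution of \eqref{eq:eff} for all uniformly continuous data. Thus Theorem \ref{thm:main} extends to such data on the same event $\Omega_0$, exactly as in \cite[Corollary 2.2]{KY}. We do not use this below.
\end{remark}

\subsection{Outline of the proof}

Suppose that $af'+H(f,x,\omega)\le\lambda$, and that the average of $f$ is at most $\theta$ at $-\infty$ and at least $\theta$ at $+\infty$. Then $\lambda t+\int_0^xf$ is a supersolution of \eqref{eq:one} that starts above $\theta x$ up to a sublinear error. So $u_\theta$ grows in time at rate at most $\lambda$. We call $f$ an upper barrier. Reversing the inequalities gives lower barriers. It suffices to show that, up to an arbitrarily small change of level, every $\lambda$ admits a barrier of one kind or the other.

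After a truncation of $H$, the solutions of $af'+H(f,x,\omega)=\lambda$ are ordered and fill the plane. Let $g$ be the solution above which the lower average at $+\infty$ is at least $\theta$, and below which it is less than $\theta$. This description does not refer to the origin, so $g$ is stationary and has a mean $m$. We follow $g$ on $(-\infty,0]$, which gives the average $m$ at $-\infty$. If $m\le\theta$, we raise the level slightly on $(0,\infty)$. The solution moves above $g$, and we obtain an upper barrier. If $m>\theta$, we lower the level instead and obtain a lower barrier.

\section{Solutions of the auxiliary ODE}\label{sec:ode}

For $\theta\in\R$, set
\[
r(\theta)=\min\{p\ge0:\,G_L(p)\ge G_U(\theta)+1\}.
\]
By (H2), $r(\theta)>|\theta|$, and $r(\theta)$ is nondecreasing in $|\theta|$. In this section we fix $\theta$, write $r=r(\theta)$, and fix $\lambda$ and $\delta$ with
\begin{equation}\label{eq:levels}
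G_L(\theta)\le\lambda-\delta<\lambda+\delta\le G_U(\theta).
\end{equation}

\subsection{Solutions in a fixed environment}

Let $\zeta(p)=\min\{1,(r+1-|p|)^+\}$ and
\[
\tilde H(p,x,\omega)=\zeta(p)H(p,x,\omega)+(1-\zeta(p))(G_L(0)-1).
\]
Then $\tilde H\le H$, with equality for $|p|\le r$. Given a continuous $\mu:\R\to[\lambda-\delta,\lambda+\delta]$, consider
\begin{equation}\label{eq:ode}
a(x,\omega)f'+\tilde H(f,x,\omega)=\mu(x),\quad x\in\R.
\end{equation}
The function $\tilde H$ is bounded, continuous in $(p,x)$ and uniformly Lipschitz in $p$, and $1/a$ is continuous in $x$. Hence exactly one solution $f\in\Con^1(\R)$ passes through each point of the plane. If its value at one point is measurable in $\omega$, then it is measurable in $(x,\omega)$, being the limit of the Picard iterates. We will use two elementary facts.
\begin{itemize}
\item[(F1)] Let $f_1,f_2$ solve \eqref{eq:ode} with right-hand sides $\mu_1\le\mu_2$. If $f_1(y)\le f_2(y)$, then $f_1(x)\le f_2(x)$ for all $x\ge y$. The inequality is strict if $\mu_1<\mu_2$ somewhere in $(y,x)$.
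\item[(F2)] If a solution of \eqref{eq:ode} satisfies one of the inequalities
\[
f\le-r,\qquad f\le r,\qquad f\ge-r-1,\qquad f\ge r+1
\]
at a point $y$, then it satisfies the same inequality on $[y,\infty)$.
\end{itemize}
For (F1), note that $d=f_2-f_1$ solves a linear equation $d'=b(x)d+(\mu_2-\mu_1)/a$ with $b$ locally bounded. For (F2), note that $\tilde H(\pm r,x,\omega)>\lambda+\delta$ and $\tilde H(\pm(r+1),x,\omega)<\lambda-\delta$. So $f'<0$ wherever $|f|=r$, and $f'>0$ wherever $|f|=r+1$.

\subsection{A stationary solution and its perturbations}

For continuous $f:\R\to\R$, let
\[
\Av(f)=\liminf_{x\to+\infty}\frac1x\int_0^xf(y)\,dy\in[-\infty,\infty].
\]
Translating $f$ does not change $\Av(f)$, and $\Av(f_1)\le\Av(f_2)$ if $f_1\le f_2$ on some half-line $[y,\infty)$. Let $\mathcal S(\omega)$ be the set of solutions of \eqref{eq:ode} with $\mu\equiv\lambda$. By uniqueness, any two distinct elements of $\mathcal S(\omega)$ are strictly ordered on $\R$. Define the \emph{separatrix}
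\begin{equation}\label{eq:g}
g(x,\omega)=\inf\{f(x):\,f\in\mathcal S(\omega),\ \Av(f)\ge\theta\}.
\end{equation}

\begin{lemma}\label{lem:sep}
The function $g$ is stationary, $-r\le g\le r+1$, and $g(\cdot,\omega)\in\mathcal S(\omega)$ for every $\omega$. A solution $f\in\mathcal S(\omega)$ satisfies $\Av(f)\ge\theta$ if it lies above $g(\cdot,\omega)$, and $\Av(f)<\theta$ if it lies below.
\end{lemma}

\begin{proof}
Let $f\in\mathcal S(\omega)$. By (F2), $f(x)\le-r$ implies $\Av(f)\le-r<\theta$, while $f(x)\ge r+1$ implies $\Av(f)\ge r+1>\theta$. Hence $-r\le g\le r+1$.

Let $f_*\in\mathcal S(\omega)$ be the solution with $f_*(0)=g(0,\omega)$. Since the solutions are ordered and $\Av$ is monotone, those above $f_*$ have $\Av\ge\theta$ and those below $f_*$ have $\Av<\theta$. A solution passes through every point, so $g(x,\omega)=f_*(x)$ for all $x$.

The infimum defining $g(0,\omega)$ can be restricted to the countably many solutions with $f(0)\in\Q$, so $g$ is measurable. Finally, $f\mapsto f(\cdot+x)$ maps $\mathcal S(\omega)$ onto $\mathcal S(\tau_x\omega)$ and preserves $\Av$. Therefore $g(x,\omega)=g(0,\tau_x\omega)$.
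\end{proof}

Let $\chi(x)=\min\{1,x^+\}$. For $y\in\R$, let $f^\pm_y(\cdot,\omega)$ be the solution of \eqref{eq:ode} with
\[
\mu(x)=\lambda\pm\delta\chi(x-y),\qquad f_y^\pm(y,\omega)=g(y,\omega).
\]
It coincides with $g(\cdot,\omega)$ on $(-\infty,y]$. By (F1) and (F2),
\begin{equation}\label{eq:bounds}
-r-1\le f^-_y\le g\le r+1\quad\text{and}\quad f^+_y\ge g\ge-r.
\end{equation}

\begin{lemma}\label{lem:kick}
Almost surely,
\[
\liminf_{x\to+\infty}\frac1x\int_0^xf_0^+(y,\omega)\,dy\ge\theta\quad\text{and}\quad\limsup_{x\to+\infty}\frac1x\int_0^xf_0^-(y,\omega)\,dy\le\theta.
\]
\end{lemma}

\begin{proof}
By (F1), $f_0^+(1,\omega)>g(1,\omega)$. So the element $f$ of $\mathcal S(\omega)$ with $f(1)=f_0^+(1,\omega)$ lies above $g$, and $f_0^+\ge f$ on $[1,\infty)$ by (F1) again. Lemma \ref{lem:sep} gives $\Av(f_0^+)\ge\theta$. In the same way, $\Av(f_0^-)<\theta$. It remains to show that the averages of $f_0^-$ converge almost surely.

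By uniqueness and the stationarity of $g$, we have $f^-_{x-n}(x,\omega)=f^-_{-n}(0,\tau_x\omega)$. Thus
\[
h_n(x,\omega):=f^-_{x-n}(x,\omega),\quad n\in\mathbb N,
\]
is stationary, and $|h_n|\le r+1$. By (F1), $f_y^-$ is nondecreasing in $y$. Hence $h_n$ decreases to the stationary function $h=\inf_yf^-_y$, and
\[
h(x,\omega)\le f_0^-(x,\omega)\le h_n(x,\omega)\quad\text{for }x\ge n.
\]
By \eqref{eq:birk}, almost surely the lower and upper averages of $f_0^-$ at $+\infty$ lie between $\EE[h(0,\cdot)]$ and $\EE[h_n(0,\cdot)]$ for every $n$. Since $\EE[h_n(0,\cdot)]\to\EE[h(0,\cdot)]$, they are equal.
\end{proof}

\section{The barrier alternative and the effective Hamiltonian}\label{sec:eff}

\subsection{The barrier alternative}

\begin{definition}\label{def:bar}
A measurable $f:\R\times\Omega\to\R$ is an upper barrier for $(\theta,\lambda)$ if, almost surely, $f(\cdot,\omega)$ is of class $\Con^1$, $|f(\cdot,\omega)|\le r(\theta)+1$,
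\[
af'+H(f,x,\omega)\le\lambda\ \text{ on }\R,\quad\text{and}\quad\liminf_{|x|\to\infty}\frac1{|x|}\int_0^x(f(y,\omega)-\theta)\,dy\ge0.
\]
It is a lower barrier for $(\theta,\lambda)$ if the two displayed conditions are replaced with
\[
af'+H(f,x,\omega)\ge\lambda\ \text{ on }\R,\quad\text{and}\quad\limsup_{|x|\to\infty}\frac1{|x|}\int_0^x(f(y,\omega)-\theta)\,dy\le0.
\]
\end{definition}

\begin{proposition}\label{prop:alt}
If \eqref{eq:levels} holds, then there is an upper barrier for $(\theta,\lambda+\delta)$ or a lower barrier for $(\theta,\lambda-\delta)$.
\end{proposition}

\begin{proof}
Let $m=\EE[g(0,\cdot)]$. Since $f_0^\pm=g$ on $(-\infty,0]$, \eqref{eq:birk} gives
\begin{equation}\label{eq:left}
\lim_{x\to-\infty}\frac1{|x|}\int_0^x(f_0^\pm(y,\omega)-\theta)\,dy=\theta-m\quad\text{almost surely.}
\end{equation}

Suppose that $m>\theta$. Since $H\ge\tilde H$, we have $a(f_0^-)'+H(f_0^-,x,\omega)\ge\lambda-\delta$. By \eqref{eq:bounds}, \eqref{eq:left} and Lemma \ref{lem:kick}, $f_0^-$ is a lower barrier for $(\theta,\lambda-\delta)$.

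Suppose that $m\le\theta$. Then $m<r$, so almost surely $f_0^+=g\le r$ at points arbitrarily far to the left. By (F2) and \eqref{eq:bounds}, $|f_0^+|\le r$ on all of $\R$. Hence $H=\tilde H$ along $f_0^+$, and $a(f_0^+)'+H(f_0^+,x,\omega)\le\lambda+\delta$. By \eqref{eq:left} and Lemma \ref{lem:kick}, $f_0^+$ is an upper barrier for $(\theta,\lambda+\delta)$.
\end{proof}

\subsection{The effective Hamiltonian}

The constant function $\theta$ is an upper barrier for $(\theta,G_U(\theta))$ and a lower barrier for $(\theta,G_L(\theta))$. Therefore
\[
\ol H(\theta):=\inf\{\lambda\ge G_L(\theta):\,\text{there is an upper barrier for }(\theta,\lambda)\}
\]
satisfies $G_L(\theta)\le\ol H(\theta)\le G_U(\theta)$.

\begin{corollary}\label{cor:both}
For all $\theta\in\R$ and $\eta>0$, there are an upper barrier for $(\theta,\ol H(\theta)+\eta)$ and a lower barrier for $(\theta,\ol H(\theta)-\eta)$.
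\end{corollary}

\begin{proof}
The upper barrier exists by the definition of $\ol H$. If $\ol H(\theta)-\eta\le G_L(\theta)$, the constant $\theta$ is the required lower barrier. Otherwise, apply Proposition \ref{prop:alt} with $\lambda-\delta=\ol H(\theta)-\eta$ and $\lambda+\delta=\ol H(\theta)-\eta/2$. The definition of $\ol H$ excludes the first alternative.
\end{proof}

\section{Homogenization}\label{sec:hom}

\subsection{Viscosity solutions}

A continuous function $u$ is a viscosity solution of \eqref{eq:one} if, for every $\varphi\in\Con^2((0,\infty)\times\R)$, the quantity $\partial_t\varphi-a\,\partial^2_{xx}\varphi-H(\partial_x\varphi,x,\omega)$ is nonpositive at local maxima of $u-\varphi$ and nonnegative at local minima. We only compare $u$ with smooth functions, so this definition is all we need.

\begin{lemma}\label{lem:comp}
Fix $\omega$, and let $u\in\UC$ be a viscosity solution of \eqref{eq:one} with $u(0,x)=\theta x$. Let $c\in\R$ and $W\in\Con^2(\R)$ satisfy
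\[
aW''+H(W',x,\omega)\le c,\qquad W(x)\ge\theta x,\qquad\lim_{|x|\to\infty}(W(x)-\theta x)=+\infty.
\]
Then $u(t,x)\le W(x)+ct$ on $[0,\infty)\times\R$. The same is true with all three inequalities reversed and $-\infty$ in place of $+\infty$.
\end{lemma}

\begin{proof}
Uniform continuity gives $|u(t,x)-\theta x|\le C(1+t)$ for some $C$. So, for $\gamma>0$, the function $u(t,x)-W(x)-ct-\gamma t^2$ attains its maximum over $[0,\infty)\times\R$ at some $(t_0,x_0)$. If $t_0>0$, then
\[
c+2\gamma t_0\le a(x_0,\omega)W''(x_0)+H(W'(x_0),x_0,\omega)\le c,
\]
which is impossible. Hence $t_0=0$, and the maximum is nonpositive. Let $\gamma\to0$. The second statement is proved in the same way.
\end{proof}

\subsection{An estimate for nearby slopes}

Let $\psi(x)=\sqrt{1+x^2}$, so that $|\psi'|\le1$ and $|\psi''|\le1$. Set $L(\theta)=4+3K_{r(\theta)+4}$, which is locally bounded in $\theta$.

\begin{lemma}\label{lem:est}
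Let $\theta\in\R$ and $\eta\in(0,1]$. For almost every $\omega$, there is a continuous function $s$ on $\R$, with $s(x)=o(|x|)$ as $|x|\to\infty$, such that
\[
|u_{\theta'}(t,x,\omega)-\theta'x-t\ol H(\theta)|\le L(\theta)\eta t+s(x)
\]
for all $\theta'\in[\theta-\eta,\theta+\eta]$, $t\ge0$ and $x\in\R$.
\end{lemma}

\begin{proof}
Write $r=r(\theta)$. By Corollary \ref{cor:both}, there is an upper barrier $f$ for $(\theta,\ol H(\theta)+\eta)$. If $N$ is large enough, there is an event $B$ with $\PP(B)>0$ on which the conditions of Definition \ref{def:bar} hold and
\begin{equation}\label{eq:N}
\int_0^x(f(y,\omega)-\theta)\,dy\ge-N-\eta|x|\quad\text{for all }x\in\R.
\end{equation}
Let $Z(\omega)=\{z\in\R:\,\tau_z\omega\in B\}$. By \eqref{eq:birk}, almost surely $Z(\omega)$ has density $\PP(B)$ on both half-lines. Fix such an $\omega$. For every $\rho>0$, the set $Z(\omega)$ meets the interval between $x$ and $(1+\rho)x$ once $|x|$ is large. Thus $\dist(x,Z(\omega))=o(|x|)$.

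For $z\in Z(\omega)$ and $|\theta'-\theta|\le\eta$, define
\[
W(x)=\theta'x+\int_0^{x-z}(f(y,\tau_z\omega)-\theta')\,dy+N+3\eta\psi(x-z).
\]
By \eqref{eq:N} and the bounds $|f|\le r+1$ and $|\theta'|\le r+1$,
\[
\eta|x-z|\le W(x)-\theta'x\le N+3+(2r+5)|x-z|.
\]
Moreover, $W'(x)=f(x-z,\tau_z\omega)+3\eta\psi'(x-z)$. The stationarity of $a$ and $H$, the bound $a\le1$ and (H3) therefore give
\[
a(x,\omega)W''+H(W',x,\omega)\le\ol H(\theta)+\eta+3\eta+3\eta K_{r+4}=\ol H(\theta)+L(\theta)\eta.
\]
Applying Lemma \ref{lem:comp} and taking the infimum over $z\in Z(\omega)$, we obtain
\[
u_{\theta'}(t,x,\omega)-\theta'x-t\ol H(\theta)\le L(\theta)\eta t+N+3+(2r+5)\dist(x,Z(\omega)).
\]

For the lower bound, repeat the argument with a lower barrier for $(\theta,\ol H(\theta)-\eta)$. In \eqref{eq:N} the integral is now at most $N+\eta|x|$, and the last two terms of $W$ change sign.
\end{proof}

\subsection{Completing the proof of homogenization}

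\begin{proof}[Proof of Theorem \ref{thm:main}]
For $s$ as in Lemma \ref{lem:est}, $\epsilon s(x/\epsilon)\to0$ locally uniformly in $x$. Hence, for all $\theta\in\R$ and $\eta\in(0,1]$, there is an event $\Omega_{\theta,\eta}$ of probability $1$ on which
\begin{equation}\label{eq:key}
\limsup_{\epsilon\to0}\sup_{[0,T]\times[-T,T]}|u^\epsilon_{\theta'}(t,x,\omega)-\theta'x-t\ol H(\theta)|\le L(\theta)\eta T
\end{equation}
for all $\theta'\in[\theta-\eta,\theta+\eta]$ and $T>0$.

Taking $\theta'=\theta$ and $\eta=1/n\to0$ shows that $u^\epsilon_\theta(1,0,\omega)\to\ol H(\theta)$ almost surely, for each $\theta$. Now let $0<|\theta'-\theta|\le1$, and use this limit for $\theta'$ in \eqref{eq:key}, with $\eta=|\theta'-\theta|$ and $T=1$. We get
\begin{equation}\label{eq:lip}
|\ol H(\theta')-\ol H(\theta)|\le L(\theta)|\theta'-\theta|,
\end{equation}
so $\ol H$ is locally Lipschitz.

Let $\Omega_0=\bigcap_{\theta\in\Q}\bigcap_{n\ge1}\Omega_{\theta,1/n}$. Given $\omega\in\Omega_0$ and $\theta'\in\R$, choose $\theta_n\in\Q$ with $|\theta_n-\theta'|\le1/n$. By \eqref{eq:key} and \eqref{eq:lip},
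\[
\limsup_{\epsilon\to0}\sup_{[0,T]\times[-T,T]}|u^\epsilon_{\theta'}(t,x,\omega)-\ol u_{\theta'}(t,x)|\le\frac{2L(\theta_n)T}{n}.
\]
The right-hand side tends to $0$ as $n\to\infty$, which proves the convergence.

Finally, $\ol u_\theta$ is a classical solution of \eqref{eq:eff}. Let $u\in\UC$ be any viscosity solution with the same initial datum. The proof of Lemma \ref{lem:comp} uses no property of the coefficients, so it applies to \eqref{eq:eff}. With $W(x)=\theta x\pm\eta\psi(x)$, it gives
\[
|u(t,x)-\ol u_\theta(t,x)|\le\eta\psi(x)+t\max_{|p-\theta|\le\eta}|\ol H(p)-\ol H(\theta)|.
\]
Letting $\eta\to0$ yields $u=\ol u_\theta$.
\end{proof}

\end{document}
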